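# Discounted-Sum Automata with Multiple Discount Factors: Simpler Proofs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boker and Hefetz studied nondeterministic discounted-sum automata in which every transition has its own integral discount factor (integral NMDAs). Their main result has two parts. Containment and equivalence are undecidable when the factors are arbitrary. When the factors are a fixed function of the input prefix, the automata can be determinized, are closed under algebraic operations, and can be compared in PSPACE.

We give short, self-contained proofs of both parts, for finite and infinite words. Our undecidability reduction uses two gadgets instead of eight, and its correctness comes down to comparing $3\cdot 2^s$ with $2$ for an integer $s$. Determinization follows from one identity, and all the PSPACE algorithms search one graph. With a second short reduction, we show that strict containment on infinite words, which Boker and Hefetz left open, is undecidable too.

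## 1. Introduction

A payment is worth less the later it arrives, and the rate at which it loses value may change along the way. Discounted-sum automata with multiple discount factors model this situation. Each transition carries a weight and a factor, and each weight on a run is divided by the product of the factors before it.

With a single integral factor, these automata can be determinized and compared [BH14]. Boker and Hefetz [BH25], extending [BH21, BH23], showed how much of this survives with several integral factors. For arbitrary integral NMDAs, containment and equivalence are undecidable. For *tidy* NMDAs, whose factors are determined by the input prefix, the closure properties and complexity bounds of the single-factor case persist. We reprove both statements without using any lemma of these papers.

The original undecidability proof detects a wrong counter value by exchanging the factors of increments and decrements on parts of a trace, and then arguing about the balance of the whole trace. This takes eight gadgets, a summation lemma, and a long case analysis.

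We instead compare against an automaton with the constant factor $4$ and a single nonzero weight. A checking run stores a counter in the ratio between its own accumulated discount and the reference discount. At the position it wants to test, it switches to the factor $4$, which freezes the ratio. One five-state gadget then performs all the counter tests.

For tidy NMDAs we keep the known gap construction and simplify its analysis. We view a vector of gaps as representing a function on words. Deleting large entries does not change that function, so we never have to relate truncated gaps to true ones. The identity $\max(\mathcal A,\mathcal B)=\mathcal A+\mathcal B-\min(\mathcal A,\mathcal B)$ replaces a second determinization procedure. One linear program handles all the nonemptiness problems, and one sign test handles all the PSPACE problems.

Section 2 fixes the definitions. Sections 3.1–3.3 prove the undecidability theorem, and Section 3.4, which nothing else depends on, settles the open case. Sections 4 and 5 treat tidy NMDAs. We do not revisit the other results of [BH25], such as its inexpressibility examples and its lower bound on the number of states.

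### Related work

Comparison of min-plus automata is undecidable [Kro94], and reductions to it from counter machines are known [ABK22]. Closest to our counter checker is the construction of Almagor, Cadilhac, Mazowiecki, and Pérez [ACMP18, Section 4]. They maintain both $c$ and $-c$ and record their minimum at zero tests. We take this idea from the min-plus setting and implement it directly with discount factors.

Counting with discount factors, using a command checker, and reducing containment to equivalence all come from [BH23, BH25]. The view of a string-writing automaton as a discounted-sum automaton, used in Section 3.4, appears in a remark of [BH25] on Post's correspondence problem. The encoding $2^x3^y$ is Minsky's [Min67]. We know of no earlier solution to the open case.

The gap construction is from [BH14, BH21], and reasoning about residual functions is classical for weighted automata [Moh97]. That a large gap fixes the sign of all continuations is also a known idea [BHO15, Bok26], as is the linear program for discounted values [Put94].

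## 2. Discounted-Sum Automata with Multiple Integral Discount Factors

**Definition 2.1.** An *integral NMDA* $\mathcal A=\langle\Sigma,Q,\iota,\delta,\gamma,\rho\rangle$ has a finite alphabet $\Sigma$, a finite set $Q$ of states, a nonempty set $\iota\subseteq Q$ of initial states, transitions $\delta\subseteq Q\times\Sigma\times Q$, weights $\gamma:\delta\to\mathbb Q$, and discount factors $\rho:\delta\to\{2,3,\dots\}$.

- As in [BH25], every state has a transition on every letter. If this transition is always unique and $|\iota|=1$, then $\mathcal A$ is deterministic, or a *DMDA*.
- A *walk* is a finite or infinite sequence $r=t_0t_1\cdots$ of consecutive transitions. Its value is $\mathcal A(r)=\sum_i\gamma(t_i)/\prod_{j<i}\rho(t_j)$. For finite $r$, we write $\rho(r)$ for the product of its factors.
- A *run* is a walk from an initial state. The value $\mathcal A(w)$ of a word $w$ is the infimum of the values of the runs on $w$.

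Let $\mathcal A^q$ be $\mathcal A$ started at $q$. Splitting off the first transition gives
$$\mathcal A^q(\sigma w)=\min_{t=(q,\sigma,p)\in\delta}\Big(\gamma(t)+\frac{\mathcal A^p(w)}{\rho(t)}\Big).\tag{1}$$
If all weights lie in $[-W,W]$, then all values lie in $[-2W,2W]$. Since every walk can be extended on every word,
$$|\mathcal A^q(vw)-\mathcal A^q(v)|\le 2W/2^{|v|}.\tag{2}$$
In particular, the value of an infinite word is the limit of the values of its prefixes.

**Size.** Following [BH25], weights are written over a common denominator. The size $|\mathcal A|$ is the larger of the number of transitions and the maximal bit length of a weight or factor.

**Algebraic operations.** These are defined pointwise on words. The union of $\mathcal A$ and $\mathcal B$ computes $\min(\mathcal A,\mathcal B)$.

**Decision problems.** Let $\nu\in\mathbb Q$, and let $w$ range either over nonempty finite words or over infinite words.

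- *Nonemptiness:* is $\mathcal A(w)\le\nu$ for some $w$?
- *Exact-value:* is $\mathcal A(w)=\nu$ for some $w$?
- *Universality:* is $\mathcal A(w)\le\nu$ for all $w$?
- *Equivalence:* is $\mathcal A(w)=\mathcal B(w)$ for all $w$?
- *Containment:* is $\mathcal B(w)\le\mathcal A(w)$ for all $w$?

The *strict* variants replace $\le$ with $<$.

## 3. Arbitrary Integral NMDAs

### 3.1. Two-counter machines

A two-counter machine $\mathcal M$ has counters $x,y$ and a finite graph of locations, with edge set $E$ and distinguished locations $\mathsf{start}$ and $\mathsf{halt}$. No edge leaves $\mathsf{halt}$. Every other location has, for some counter $c$, either one outgoing edge labeled $\mathrm{inc}(c)$, or two labeled $\mathrm{zero}(c)$ and $\mathrm{dec}(c)$.

An $\mathrm{inc}(c)$ edge is always enabled and increments $c$. A $\mathrm{zero}(c)$ edge is enabled when $c=0$. A $\mathrm{dec}(c)$ edge is enabled when $c>0$ and decrements $c$. It is undecidable whether $\mathcal M$ reaches $\mathsf{halt}$ from $\mathsf{start}$ when both counters are initially $0$ [Min67]. By adding locations, we may assume that $\mathsf{start}\neq\mathsf{halt}$, that no edge enters $\mathsf{start}$, and that $\mathcal M$ empties its counters before halting.

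For $u\in E^*$, let $c(u)$ be the number of $\mathrm{inc}(c)$ edges in $u$ minus the number of $\mathrm{dec}(c)$ edges. The *tests* of $u$ are the following integers, for $c\in\{x,y\}$:

- $c(v)$, for each nonempty prefix $v$ of $u$;
- $-c(v)$, for each prefix $v$ that ends with a $\mathrm{zero}(c)$ edge;
- $c(u)$ and $-c(u)$.

The tests are all nonnegative exactly when the counters never drop below $0$, vanish at their zero edges, and vanish at the end. Hence $u$ is a halting computation if and only if it is a path from $\mathsf{start}$ to $\mathsf{halt}$ with no negative test.

### 3.2. The Reduction

We construct a DMDA $\mathcal D$ and an NMDA $\mathcal N$ over $E\cup\{\#\}$. Each has a sink whose loops have weight $0$. Every other state moves to the sink on $\#$, and we call the weight of this move its *exit weight*. The exits and the sink loops have factor $4$.

Besides its sink, $\mathcal D$ has only its initial state. This state loops on $E$ with weight $0$ and factor $4$, and its exit weight is $2$.

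The automaton $\mathcal N$ is the union of two gadgets.

**1. Command Checker.** Its states are the locations, and $\mathsf{start}$ is initial. It follows the edges of $\mathcal M$, with weight $-1$ on edges leaving $\mathsf{start}$ and weight $1$ on the others. An edge whose source is not the current location leads to the sink with weight $-1$. All these transitions have factor $2$. The exit weight is $5$ at $\mathsf{halt}$ and $0$ elsewhere.

**2. Counter Checker.** It has four initial states $+x,-x,+y,-y$, and a state $\mathsf{idle}$. All its weights over $E$ are $0$, and all its exit weights are $3$.

- On an edge $e$, the state $\pm c$ loops with factor $4/2^{\pm c(e)}\in\{2,4,8\}$.
- With the same factor, it may instead move to $\mathsf{idle}$. The state $+c$ may do so on any edge, and $-c$ only on $\mathrm{zero}(c)$ edges.
- The state $\mathsf{idle}$ loops on $E$ with factor $4$.

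**Lemma 3.1.** *Let $w$ be a nonempty finite or infinite word. If $w$ begins with $u\#$ for a halting computation $u$, then $\mathcal N(w)>\mathcal D(w)$. Otherwise $\mathcal N(w)\le\mathcal D(w)$, and the inequality is strict if $w\notin E^\omega$.*

*Proof.* On a path of length $n\ge1$ from $\mathsf{start}$, the command checker accumulates
$$-1+\tfrac12+\dots+\tfrac1{2^{n-1}}=-2\cdot2^{-n}.$$
A wrong edge adds a negative weight, so the checker is negative on all of $E^+$, and at most $0$ on $E^\omega$. Since $\mathcal D$ is $0$ on these words, the claim holds when $w$ has no $\#$.

Now let $w$ begin with $u\#$, where $u\in E^n$. Then $\mathcal D(w)=2\cdot4^{-n}$.

The command checker gives $3\cdot2^{-n}>\mathcal D(w)$ if $u$ is a path from $\mathsf{start}$ to $\mathsf{halt}$. Otherwise it gives at most $0$, which is less than $\mathcal D(w)$.

Consider a run of the counter checker from $\pm c$. Let $v$ be the prefix of $u$ after which it first is in $\mathsf{idle}$, with $v=u$ if there is none. Its accumulated discount on $u$ is $4^n/2^{\pm c(v)}$, and its only nonzero weight is the exit weight. The values of these runs are therefore exactly
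$$3\cdot2^{s}\cdot4^{-n},\qquad s\text{ a test of }u.$$
Such a value is above $\mathcal D(w)$ if $s\ge0$, and below it if $s\le-1$.

Thus all runs of $\mathcal N$ are above $\mathcal D(w)$ if $u$ is a halting computation, and some run is below it otherwise. ∎

### 3.3. Undecidability of containment and equivalence

**Theorem 3.2.** *Given an integral NMDA $\mathcal N$ and an integral DMDA $\mathcal D$, each of the following is undecidable:*

1. *whether $\mathcal N(w)\le\mathcal D(w)$ for all nonempty finite $w$;*
2. *whether $\mathcal N(w)<\mathcal D(w)$ for all nonempty finite $w$;*
3. *whether $\mathcal N(w)\le\mathcal D(w)$ for all infinite $w$.*

*Equivalence of integral NMDAs is undecidable on both finite and infinite words.*

*Proof.* By Lemma 3.1, each of the three conditions holds for the constructed automata exactly when $\mathcal M$ does not halt. Moreover, $\mathcal N\le\mathcal D$ holds exactly when $\mathcal N$ is equivalent to the union of $\mathcal N$ and $\mathcal D$. ∎

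This is the full undecidability result of [BH25]. It uses only the factors $2,4,8$, and $\mathcal D$ has two states and a single factor.

### 3.4. Strict containment on infinite words

The remaining case needs a different reduction, because an infinite word can postpone $\#$ forever. We compare a claimed sequence of configurations with the sequence of their successors and with the sequence of their predecessors. A first error in either direction makes one of these two lexicographically smaller.

**Theorem 3.3.** *Given an integral NMDA $\mathcal N$ and an integral DMDA $\mathcal D$, it is undecidable whether $\mathcal N(w)<\mathcal D(w)$ for all infinite $w$, even if $\mathcal N$ is a union of three DMDAs.*

*Proof.* Encode the counters of $\mathcal M$ by $n=2^x3^y$. An edge $e$ multiplies the code by $f(e)\in\{1,2,3,\frac12,\frac13\}$. Reading $x>0$ as $2\mid n$ and $y>0$ as $3\mid n$ defines when an edge is enabled at any $n\in\mathbb N$. This depends only on $n\bmod 6$.

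An infinite word over $E\cup\{a\}$ that starts with an edge has the form
$$w=e_1a^{n_1}e_2a^{n_2}\cdots,$$
with either infinitely many blocks or a last block in which $n_i=\infty$. Call it *well formed* if $e_1e_2\cdots$ is a path from $\mathsf{start}$, and $e_i$ is enabled at $n_i$ whenever $n_i$ is finite.

Put $n_0=f_0=1$ and $f_i=f(e_i)$. Call a well-formed word *correct* if $n_{i+1}=f_in_i$ for every $i\ge0$ for which $n_{i+1}$ is defined. A correct word has no infinite block, so a correct word exists exactly when $\mathcal M$ runs forever.

Consider a deterministic automaton that writes a nonempty string $s\in\{0,1\}^+$ on each transition. Give that transition the weight $0.s$, read in base $3$, and the factor $3^{|s|}$. The value of an infinite word is then its output, read as a ternary fraction. Since the digit $2$ never occurs, values are ordered exactly as outputs are ordered lexicographically.

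Write $\langle k_0,k_1,\dots\rangle$ for $1\,0^{6k_0}\,1\,0^{6k_1}\cdots$. The following three automata write $1$ on every edge after the first letter, and need to remember only the last two edges.

| | On the first letter | On $a$ in block $i$ | Output on $w$ |
|---|---|---|---|
| $\mathcal D$ | $1\,0^6\,1$ | $0^6$ | $\langle n_0,n_1,n_2,\dots\rangle$ |
| $\mathcal F$ | $1\,0^6\,1\,0^6\,1$ | $0^{6f_i}$ | $\langle n_0,f_0n_0,f_1n_1,\dots\rangle$ |
| $\mathcal R$ | $1$ | $0^{6/f_{i-1}}$ | $\langle n_1/f_0,n_2/f_1,\dots\rangle$ |

If the first letter is $a$, they treat it as some fixed edge.

A fourth automaton $\mathcal C$ copies $\mathcal D$ while checking well-formedness in its finite state. A failure is discovered on the first letter or on an edge, where the string written by $\mathcal D$ begins with $1$. Starting with that letter, $\mathcal C$ writes only zeros. Let $\mathcal N$ be the union of $\mathcal F$, $\mathcal R$, and $\mathcal C$.

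If $w$ is correct, the four outputs coincide, so $\mathcal N(w)=\mathcal D(w)$. If $w$ is not well formed, then $\mathcal C(w)<\mathcal D(w)$. In the remaining case, let $i$ be least with $n_{i+1}\ne f_in_i$. Then $n_0,\dots,n_i$ are finite.

- If $n_{i+1}>f_in_i$, the outputs of $\mathcal R$ and $\mathcal D$ first differ in entry $i$, where $n_{i+1}/f_i>n_i$. This includes the case $n_{i+1}=\infty$.
- If $n_{i+1}<f_in_i$, the outputs of $\mathcal F$ and $\mathcal D$ first differ in entry $i+1$, where $f_in_i>n_{i+1}$.

In both cases $\mathcal D$ writes its next $1$ earlier, so $\mathcal N(w)<\mathcal D(w)$. Hence strict containment holds exactly when $\mathcal M$ halts. ∎

## 4. Tidy NMDAs

**Definition 4.1.** Let $\theta:\Sigma^+\to\{2,3,\dots\}$. An integral NMDA is a *$\theta$-NMDA* if, for every $u\in\Sigma^+$, all runs on $u$ end with a transition of factor $\theta(u)$. Such an automaton is *tidy*, and $\theta$ is then a *choice function*.

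### 4.1. Determinizability

Fix a $\theta$-NMDA $\mathcal A$. We multiply its weights by their common denominator, and divide the weights of the result by it at the end. So assume that the weights are integers in $[-W,W]$, with $W\ge1$.

A *gap vector for $u$* is a map $g:Q\to\mathbb N\cup\{\infty\}$ that has minimum $0$ and is finite only on states reachable on $u$. It represents the function
$$[g](w)=\min_{q\in Q}\big(g(q)+\mathcal A^q(w)\big).$$

*The construction.* The states of $\mathcal D$ are gap vectors. The initial vector is $0$ on $\iota$ and $\infty$ elsewhere, so it represents $\mathcal A$.

Let $g$ be a gap vector for $u$, and let $\sigma$ be a letter. All $\sigma$-transitions from states of finite gap have the factor $\lambda=\theta(u\sigma)$, so $\lambda$ can be read from $g$ and $\sigma$. With $\min\emptyset=\infty$, put
$$m=[g](\sigma),\qquad h(p)=\lambda\cdot\min_{t=(q,\sigma,p)\in\delta}\big(g(q)+\gamma(t)-m\big).$$
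Obtain $g'$ from $h$ by replacing all entries above $4W$ with $\infty$. On $\sigma$, the automaton $\mathcal D$ moves from $g$ to $g'$ with weight $m$ and factor $\lambda$. We keep only the reachable vectors.

**Lemma 4.2.** *The weight $m$ is an integer in $[-W,W]$, the vector $g'$ is a gap vector for $u\sigma$, and for every word $w$,*
$$[g](\sigma w)=m+[g'](w)/\lambda.\tag{3}$$

*Proof.* The number $m$ is the minimum of $g(q)+\gamma(t)$ over all transitions $t=(q,\sigma,p)$. Since $\min g=0$, it is an integer in $[-W,W]$, and $h$ and $g'$ are gap vectors for $u\sigma$. By (1),
$$[g](\sigma w)=\min_{t=(q,\sigma,p)}\big(g(q)+\gamma(t)+\mathcal A^p(w)/\lambda\big)=m+[h](w)/\lambda.$$
In the minimum defining $[h](w)$, a zero entry gives at most $2W$, while an entry above $4W$ gives more than $2W$. Hence $[h]=[g']$. ∎

There are at most $(4W+2)^{|Q|}$ states, which is essentially the count in [BH25]. Since $|Q|$ and $\log W$ can both be of order $|\mathcal A|$, this count alone gives $2^{O(|\mathcal A|^2)}$. The next lemma is needed only to obtain the sharper bound $2^{O(|\mathcal A|)}$ stated there. The constant in this bound depends on the alphabet, which is fixed by $\theta$.

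**Lemma 4.3.** *Let $k$ be least with $2^k>8W$. Merging equivalent states of $\mathcal D$ leaves at most $(2^{|Q|}+k)|\Sigma|^k$ states.*

*Proof.* Call two states equivalent if they represent the same function and produce the same factors on every word. By (3), equivalent states have equal outgoing weights and equivalent successors, so they can be merged.

Words shorter than $k$ reach at most $k|\Sigma|^k$ states. Any other state $h$ is reached from some state $g$ by a word $v$ of length $k$. Put $\eta=2W/2^k<\frac14$ and
$$S=\{q: g(q)+\mathcal A^q(v)\le[g](v)+2\eta\}.$$
It suffices to show that the pair $(S,v)$ determines the class of $h$.

By (2), a state $q\notin S$ satisfies $g(q)+\mathcal A^q(vw)>[g](v)+\eta\ge[g](vw)$, so it plays no part in $[g](vw)$. For $p,q\in S$, the integer $g(p)-g(q)$ is within $2\eta<\frac12$ of $\mathcal A^q(v)-\mathcal A^p(v)$. Thus $(S,v)$ determines $g$ on $S$ up to an additive constant, and so it determines the function $w\mapsto[g](vw)-[g](v)$.

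By (3), this function is $[h]$ divided by the product of the factors along $v$. By tidiness, those factors and all later ones can be read along any walk from a state of $S$. ∎

**Theorem 4.4.** *For every choice function $\theta$, every $\theta$-NMDA $\mathcal A$ is equivalent, on finite and infinite words, to a $\theta$-DMDA of size $2^{O(|\mathcal A|)}$ whose states have polynomial-size representations.*

*Proof.* By (3) and induction on $|w|$, we have $\mathcal D^g(w)=[g](w)$ for all finite $w$. Thus $\mathcal D$ and $\mathcal A$ agree on finite words, and by (2) on infinite words. The state reached on $u$ is a gap vector for $u$, so the next factor on $\sigma$ is $\theta(u\sigma)$. Each vector takes polynomial space, and Lemma 4.3 gives the size bound. ∎

Every integral DMDA is tidy, so tidy NMDAs and integral DMDAs express the same functions. Dropping the weights of $\mathcal D$ also gives a finite transducer for $\theta$.

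### 4.2. Closure under Algebraic Operations

**Theorem 4.5.** *On finite and infinite words, $\theta$-NMDAs are closed under min, max, addition, subtraction, and multiplication by a rational constant. The blow-up is at most linear for min and nonnegative constants, quadratic for addition, and single-exponential otherwise.*

*Proof.* For a nonnegative constant, scale the weights. For min, take the union. For addition, take the product automaton, add the weights, and use the factors of the first component. This is correct because two runs on the same word have the same factors.

To negate, determinize and negate the weights. Finally,
$$\mathcal A-\mathcal B=\mathcal A+(-\mathcal B),\qquad \max(\mathcal A,\mathcal B)=\mathcal A+\mathcal B-\min(\mathcal A,\mathcal B),$$
and each right-hand side needs just one determinization. ∎

## 5. Tidy NMDAs – Decision Problems

### 5.1. Nonemptiness

**Theorem 5.1.** *Strict and non-strict nonemptiness of integral NMDAs, on finite or infinite words, are in PTIME.*

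*Proof.* Let $V(p)$ be the infimum of the values of walks from $p$. In the infinite case we take infinite walks, and in the finite case finite walks, including the empty one. Then $V$ solves the constraints
$$X(p)\le\gamma(t)+X(q)/\rho(t)\qquad\text{for all }t=(p,\sigma,q)\in\delta,$$
together with $X\le0$ in the finite case.

Any solution satisfies $X(p)\le\mathcal A(r)+X(q)/\rho(r)$ for every finite walk $r$ from $p$ to $q$. This gives $X\le V$, using $X(q)\le 0$ in the finite case and a limit in the infinite case. So $V$ is the unique solution maximizing $\sum_pX(p)$, and linear programming computes it in polynomial time [Kha79].

Call a transition *tight* if its constraint is an equality for $V$. In the infinite case every state has a tight transition, and following such transitions attains $V(p)$. In the finite case, $V(p)$ is attained exactly when tight transitions lead from $p$ to a state $q$ with $V(q)=0$.

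The runs beginning with a transition $t=(p,\sigma,q)$, where $p\in\iota$, have infimum $\gamma(t)+V(q)/\rho(t)$. It is attained exactly when $V(q)$ is. We thus know the infimum of $\mathcal A$ over all words and whether it is attained, which decides both problems. ∎

The same proof applies to arbitrary rational factors greater than $1$.

### 5.2. Exact-Value, Universality, Equivalence, and Containment

For the lower bounds, we use the following result [KRS09, Lemma 2]. Over any fixed alphabet with at least two letters, it is PSPACE-hard to decide whether an NFA whose states are all accepting accepts every word.

**Lemma 5.2.** *Let $\theta$ be a choice function over at least two letters. For $\theta$-NMDAs, equivalence, non-strict universality, and non-strict containment are PSPACE-hard on both finite and infinite words. On finite words, so are exact-value, strict universality, and strict containment.*

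*Proof.* Given such an NFA, add a sink that every state can enter on every letter. Take the product with a fixed $\theta$-DMDA, which supplies the factors.

First give weight $1$ to the moves from the NFA into the sink, and weight $0$ to all other transitions. Accepted words have value $0$, while a rejected word and all its extensions have positive values. On finite words, and by (2) on infinite words, the NFA is therefore universal iff $\mathcal A\le0$ everywhere, iff $\mathcal A=0$ everywhere.

Next change the weight of each transition inside the NFA to $1-1/\lambda$, where $\lambda$ is its factor. By telescoping, a finite run $r$ has value $1-1/\rho(r)$ if it avoids the sink, and value $1$ otherwise. On finite words, the NFA is now universal iff $\mathcal A<1$ everywhere, iff no word has value $1$.

Finally, universality is containment with a constant function on one side. Constants are computed by $\theta$-DMDAs that put all the weight on the first transition. ∎

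**Theorem 5.3.** *For every choice function $\theta$, the exact-value, universality, equivalence, and containment problems of $\theta$-NMDAs are in PSPACE, on finite and infinite words, for strict and non-strict inequalities. The cases listed in Lemma 5.2 are PSPACE-complete.*

*Proof.* For exact-value and universality, let $\mathcal D$ be the determinization of $\mathcal A$, without merging. For equivalence and containment, let $\mathcal D$ be the product of the two determinizations with weights subtracted, and put $\nu=0$.

We do not build $\mathcal D$. Its states have polynomial size, and its transitions are computable in polynomial time. For all the problems, it suffices to find which signs $\mathcal D(w)-\nu$ takes.

Scale so that $\nu$ and the weights of $\mathcal D$ are integers in $[-K,K]$. By Lemma 4.2, we may take $K$ of polynomial bit length. Consider the graph of pairs $(s,z)$ reachable from $(s_0,-\nu)$, where $s_0$ is the initial state of $\mathcal D$. A transition from $s$ to $s'$ with weight $m$ and factor $\lambda$ gives an edge
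$$(s,z)\longrightarrow\big(s',\lambda(z+m)\big)\qquad\text{provided }|z|\le2K.$$

Suppose a word $u$ leads to $(s,z)$, and let $\Lambda$ be its accumulated discount. By induction $z=\Lambda(\mathcal D(u)-\nu)$, so for every word $w$,
$$\Lambda\big(\mathcal D(uw)-\nu\big)=z+\mathcal D^s(w),\qquad|\mathcal D^s(w)|\le2K.$$
At a dead end, where $|z|>2K$, the difference $\mathcal D(uw)-\nu$ therefore has the sign of $z$ for every $w$. Along an infinite path, $z$ is bounded and $\Lambda\to\infty$, so the word has value $\nu$.

Every word either is read in full or reaches a dead end. Consequently:

- On nonempty finite words, a sign occurs iff a nonempty path reaches a node whose $z$ has that sign.
- On infinite words, a nonzero sign occurs iff a dead end of that sign is reachable. The sign zero occurs iff a cycle is reachable.

The numbers $z$ are integers of polynomial bit length. These reachability questions can thus be solved in nondeterministic polynomial space, which equals PSPACE [Sav70]. ∎

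## 6. Conclusions and Future Work

The two parts of the result differ in whether runs on the same word can accumulate different discounts. If they can, the ratio of their discounts stores a counter, and a single weight tests it. If they cannot, a bounded vector of integers carries all the information that matters for the future.

With Theorem 3.3, all four containment problems of integral NMDAs are undecidable. Both our reductions use an automaton $\mathcal N$ that is not tidy. They therefore do not settle containment between two tidy NMDAs with different choice functions, a question also raised in [BH25].

## References

- [ABK22] S. Almagor, U. Boker, and O. Kupferman. What's decidable about weighted automata? *Information and Computation* 282, 2022.
- [ACMP18] S. Almagor, M. Cadilhac, F. Mazowiecki, and G. A. Pérez. Weak cost register automata are still powerful. *DLT*, LNCS 11088, 83–95, 2018. arXiv:1804.06336.
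- [BH14] U. Boker and T. A. Henzinger. Exact and approximate determinization of discounted-sum automata. *Logical Methods in Computer Science* 10(1), 2014.
- [BH21] U. Boker and G. Hefetz. Discounted-sum automata with multiple discount factors. *CSL*, 2021.
- [BH23] U. Boker and G. Hefetz. On the comparison of discounted-sum automata with multiple discount factors. *FoSSaCS*, 2023. arXiv:2301.04086.
- [BH25] U. Boker and G. Hefetz. Discounted-sum automata with multiple discount factors. *Logical Methods in Computer Science* 21(2:18), 2025. arXiv:2307.08780.
- [BHO15] U. Boker, T. A. Henzinger, and J. Otop. The target discounted-sum problem. *LICS*, 2015.
- [Bok26] U. Boker. Discounted-sum automata – reductions between the universality problems. *EXPRESS/SOS*, EPTCS 458, 56–75, 2026. arXiv:2612.01332.
- [Kha79] L. G. Khachiyan. A polynomial algorithm in linear programming. *Soviet Mathematics Doklady* 20, 1979.
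- [Kro94] D. Krob. The equality problem for rational series with multiplicities in the tropical semiring is undecidable. *International Journal of Algebra and Computation* 4(3), 1994.
- [KRS09] J.-Y. Kao, N. Rampersad, and J. Shallit. On NFAs where all states are final, initial, or both. *Theoretical Computer Science* 410, 2009. arXiv:0808.2417.
- [Min67] M. L. Minsky. *Computation: Finite and Infinite Machines.* Prentice-Hall, 1967.
- [Moh97] M. Mohri. Finite-state transducers in language and speech processing. *Computational Linguistics* 23(2), 1997.
- [Put94] M. L. Puterman. *Markov Decision Processes.* Wiley, 1994.
- [Sav70] W. J. Savitch. Relationships between nondeterministic and deterministic tape complexities. *Journal of Computer and System Sciences* 4(2), 1970.
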